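\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{topsep=6pt,ref={\normalfont(\roman*)},label={\normalfont(\roman*)},itemsep=0pt}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}[block]{\Large\bfseries\filcenter}{\thesection}{1em}{}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\ball}{\mathbb B}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\curl}{curl}
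\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\textbf{A short construction of magnetic vector fields\\ with isolated singularities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sz\'ekelyhidi and Ziener proved that every smoothly bounded domain in $\R^3$ carries a divergence-free unit vector field which is tangent to the boundary and of class $C^1$ away from finitely many boundary points. We give a short proof by a single Nash iteration, which converges in $C^k$ for any prescribed $k$. It needs neither a Nash--Moser theorem nor a nondegeneracy condition, and it yields the optimal growth rate of the gradient at the singularities.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020).} Primary 35F60; Secondary 35Q60.

\smallskip

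\noindent\textbf{Keywords and phrases.} Divergence-free unit vector fields, micromagnetics, point singularities, convex integration.

\section{Introduction}

The magnetization of a saturated ferromagnetic body $U\subset\R^3$ is a unit vector field $X$. If the material has no anisotropy and the body is so large that exchange effects can be ignored, the only remaining energy is that of the stray field. This energy vanishes precisely when
\begin{equation}\label{eq:Magnetic}
|X|=1,\quad \ddiv X=0\quad\text{in }U,\qquad X\cdot\nu=0\quad\text{on }\partial U,
\end{equation}
with $\nu$ the outer unit normal; see \cite[Section 3.3.3]{HS}. Following \cite{SZ}, we refer to solutions as \emph{magnetic vector fields}.

The planar version of \eqref{eq:Magnetic} is an eikonal equation, and its solutions typically jump across curves \cite{vdB}. Three dimensions leave more room. Arrott, Heinrich and Aharoni \cite{AHA} used axial symmetry to find a solution in a cylinder with just two singular points. Hubert and Sch\"afer \cite[p.~163]{HS} then conjectured that finitely many singular points suffice in every body with finitely many corners, and that these points can be put on the surface. Without the boundary condition, the same system describes spherically polarized Alfv\'en waves, for which Mallet \cite{Mallet} recently found explicit smooth three-dimensional examples.

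Sz\'ekelyhidi and Ziener \cite{SZ} proved both conjectures for smoothly bounded bodies, with the least number of singularities that topology allows. To our knowledge theirs is the only proof so far. The purpose of this paper is to give a simpler one.

\subsection{Mathematical preliminaries}

Throughout, $U\subset\R^3$ is bounded, open and connected, with smooth boundary. Let $S_1,\dots,S_L$ be the components of $\partial U$ whose Euler characteristic $\chi(S_i)$ is not zero. Fix arbitrary points $p_i\in S_i$ and put
\[
\Sigma=\{p_1,\dots,p_L\},\qquad N=\overline U\setminus\Sigma,\qquad \partial N=\partial U\setminus\Sigma .
\]
The set $\Sigma$ may be empty. A map is in $C^k(N)$ if it is $C^k$ in $U$ and its derivatives of order at most $k$ have continuous extensions to $N$. The index $\ind_p$ of a tangent field without zeros in a punctured neighborhood of $p\in\partial U$ is its winding number around $p$, measured in a smooth local frame.

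\begin{theorem}\label{thm:main}
For every integer $k\ge1$ there is $B\in C^{k+1}(N;\R^3)$ such that $X=\curl B$ belongs to $H^1(U;\R^3)\cap C^k(N;\R^3)$ and satisfies
\[
\ddiv X=0\quad\text{in }U,\qquad |X|=1\quad\text{on }N,\qquad X\cdot\nu=0\quad\text{on }\partial N.
\]
For $i=1,\dots,L$ we have $\ind_{p_i}(X|_{S_i})=\chi(S_i)$ and
\begin{equation}\label{eq:Rate}
|D^jX(x)|=O(|x-p_i|^{-j})\quad\text{as }x\to p_i,\quad x\in N,\qquad 1\le j\le k.
\end{equation}
\end{theorem}

\begin{remark}
The case $k=1$ contains \cite[Theorem 1.3]{SZ}, where the bound is $|DX|=O(|x-p_i|^{-1-\delta})$ for a fixed $0<\delta<1/2$. The exponent $-1$ cannot be improved. Indeed, the curve $\partial U\cap\{|x-p_i|=\rho\}$ has length $O(\rho)$, and $X$ makes at least one full turn along it.
\end{remark}

\subsection{Overview of the proof}

\subsubsection*{The construction of Sz\'ekelyhidi and Ziener}

The proof in \cite{SZ} is modelled on Nash's theorem on smooth isometric embeddings \cite{Nash56}. It starts from a nowhere vanishing short field, assembled from a model at each singularity, an exact solution in a collar, and a relative h-principle in the interior. Finitely many corrugations, each corrected to high order, make the length error very small. A Nash--Moser theorem then removes it. This last step needs an exact right inverse of $B\mapsto X\cdot\curl B$. For that reason a quantitative finite-type condition on the helicity $X\cdot\curl X$ has to be created and then carried through all the corrugations.

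\subsubsection*{Our construction}

We follow instead the scheme of Nash's $C^1$ theorem \cite{Nash54} and add oscillations indefinitely. In \cite[Remark 1.4]{SZ} such a scheme is associated with fields of class $C^{0,\alpha}$, $\alpha<1/3$. Our main observation is that it can be made to converge in $C^k$.

\textbf{Building block.} Suppose that $V$ varies on the length scale $\ell$, and that we want to raise $|V|^2$ by a small amount of size $\delta$. This calls for waves of amplitude $\delta^{1/2}$. On a wave $e^{\ii\xi\cdot x}$ with $\xi$ transversal to $V$, the operator $V\cdot\curl$ can be inverted to any finite order by a Neumann series, whatever the helicity of $V$ is. We arrange that all our waves, and all their oscillating pairwise products, are transversal in this sense. The error then has the size $\delta^{3/2}$ of the cubic terms, even if the wavelength is as large as $\delta^{1/M}\ell$, where $M$ is any fixed integer. So the frequencies grow far more slowly than the amplitudes decay, and for $M=8k$ the perturbations are summable in $C^k$.

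\textbf{Iteration.} Two further devices shorten the preparation. First, $\delta$ and $\ell$ are functions of $x$ which vanish at the boundary. It is therefore enough to start from a field that has unit length to finite order at $\partial N$. Second, we allow the divergence-free iterates $X_n$ to have zeros. The building block is applied to a shifted field of the form $X_n+\Delta_nZ$, where $Z$ is fixed and $\Delta_n$ is the remaining length defect. The shift disappears in the limit, and no h-principle for nowhere vanishing fields is needed.

\textbf{Sources.} From \cite{SZ} we take the plan of adding curls to a short field which carries the topology, the use of a colored Whitney covering, the degree argument in Lemma \ref{lem:Direction}, and the idea of correcting the length error to high order \cite[Lemma 4.3]{SZ}. The iteration for the amplitude goes back to K\"all\'en \cite{Kallen}. Our Neumann series is a form of the iterated integration by parts of Cao, Hirsch and Inauen \cite{CHI}, who also combine it with K\"all\'en's iteration. Corrugations truncated at second order appear in \cite{LP,CHI}, smoothing at each stage in \cite{Kallen,CDS}, and distinct wave vectors on overlapping cutoffs in \cite{DS}. Defects which degenerate at the boundary are used for isometric extensions in \cite{HW,CS}.

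No result of these papers is used below. Apart from calculus we only need textbook differential topology, which is stated where it is applied.

\subsubsection*{AI Disclosure}
This paper was written by an AI model. The authors of \cite{SZ} had no part in it.

\section{Preliminaries}\label{sec:Prelim}

We write $\ball(x,\rho)$ for open balls, and $a\simeq b$ if $C^{-1}a\le b\le Ca$. Let $d=\dist(\cdot,\partial U)$, and fix $t\in C^\infty(\overline U)$ which is positive in $U$ and equal to $d$ near $\partial U$. On $N$ define
\[
r(x)=\prod_{p\in\Sigma}|x-p|,\qquad \theta=\frac tr ,
\]
with $r=1$ if $\Sigma=\emptyset$. Then $t\simeq d\le Cr$ and $|D^jr|+|D^jt|\le C_jr^{1-j}$ for $j\ge0$. Set
\[
\cA=\{u\in C^\infty(N):\ \sup\nolimits_N r^j|D^ju|<\infty\ \text{ for all }j\ge0\}.
\]
We use the same letter for vector fields with components in $\cA$. By the product and chain rules, $\cA$ is an algebra which contains $C^\infty(\overline U)$, $\theta$ and $\nabla r$. If $u\in\cA$ and $F$ is smooth near the closure of the range of $u$, then $F(u)\in\cA$. Differentiation maps $r^{-j}\cA$ into $r^{-j-1}\cA$.

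The perturbations will be governed by two functions: a length scale $\ell$, and a small ratio $\tau$ between consecutive scales.

\begin{definition}
A pair $(\ell,\tau)$ of positive, locally Lipschitz functions on $U$ is \emph{admissible} if, almost everywhere,
\[
\ell\le d,\qquad |\nabla\ell|\le1,\qquad \ell\,|\nabla\log\tau|\le1,\qquad \tau\le10^{-3}.
\]
\end{definition}

The following Whitney covering is standard; compare \cite[Section 1.4]{Hormander}.

\begin{lemma}\label{lem:Cover}
Let $(\ell,\tau)$ be admissible and $s=\tau\ell$. There are countably many balls $U_\alpha=\ball(x_\alpha,s(x_\alpha))\subset U$, real functions $\chi_\alpha\in C_c^\infty(U_\alpha)$ and colors $c(\alpha)\in\{1,\dots,Q\}$ with the following properties.
\begin{enumerate}
\item\label{it:slow} If $U_\alpha\cap U_\beta\ne\emptyset$, each of $\ell$, $\tau$, $s$, $\tau s$ varies by at most a factor $3/2$ on $U_\alpha\cup U_\beta$.
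\item\label{it:color} Each ball meets at most $Q$ balls of the family, and distinct balls which meet have different colors.
\item\label{it:partition} $\sum_\alpha\chi_\alpha^2=1$ in $U$, and $|D^j\chi_\alpha|\le C_js^{-j}$ for $j\ge0$.
\end{enumerate}
The constants $Q$ and $C_j$ are absolute.
\end{lemma}

\begin{proof}
On $\ball(x,\ell(x)/2)$ we have $\ell\ge\ell(x)/2$, so $\log\ell$ and $\log\tau$ have Lipschitz constant at most $2/\ell(x)$ there. Their oscillation on $\ball(x,3s(x))$ is thus at most $12\tau(x)\le0.012$. If two balls of the form $\ball(x,s(x))$ meet, both lie in the triple of the larger one. Hence \ref{it:slow} holds for any two such balls.

Choose a maximal family of disjoint balls $\ball(x_\alpha,s(x_\alpha)/5)$. By maximality and \ref{it:slow}, the balls $\ball(x_\alpha,s(x_\alpha)/2)$ cover $U$. If $U_\beta$ meets $U_\alpha$, then $\ball(x_\beta,s(x_\beta)/5)$ lies in $\ball(x_\alpha,3s(x_\alpha))$ and has radius at least $s(x_\alpha)/10$. Comparing volumes, there are at most $Q=30^3$ such $\beta$, including $\alpha$ itself. Coloring the balls one after another gives \ref{it:color}.

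Finally, fix $\phi\in C_c^\infty(\ball(0,1))$ with $\phi=1$ on $\ball(0,1/2)$. Put $\phi_\alpha(x)=\phi((x-x_\alpha)/s(x_\alpha))$ and $\chi_\alpha=\phi_\alpha(\sum_\beta\phi_\beta^2)^{-1/2}$. These functions satisfy \ref{it:partition}.
\end{proof}

\section{Global Short Field}\label{sec:Short}

In this section we construct the starting point of the iteration.

\begin{proposition}\label{prop:Short}
For every integer $m\ge1$ there are $B_0\in C^\infty(N;\R^3)$ with $X_0=\curl B_0\in\cA$, a vector field $Z\in\cA$ and a function $\Delta$ such that
\begin{enumerate}
\item\label{it:tangent} $X_0\cdot\nu=0$ on $\partial N$;
\item\label{it:shift} $|X_0+\Delta Z|^2=1-\Delta\ge1/200$ and $|Z|\le1/7$ on $N$;
\item\label{it:defect} $\Delta=\theta^mh$ for some $h\in\cA$ with $\inf h>0$.
\end{enumerate}
\end{proposition}

The topology of $U$ enters the construction only through the next lemma, in which there is no condition on the divergence. We use two classical facts; see \cite[Chapter 3]{GP}. The first is Hopf's extension theorem: a smooth map from the boundary of a compact connected oriented $3$-manifold to $\mathbb S^2$ extends smoothly to the manifold if its degree is zero. The second is that finitely many points of a connected boundaryless manifold of dimension at least two can be moved into any nonempty open subset by a compactly supported diffeomorphism.

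\begin{lemma}\label{lem:Direction}
There is a unit vector field $W\in\cA$ such that $W\cdot\nabla t=0$ wherever $\theta$ is sufficiently small.
\end{lemma}

\begin{proof}
\textbf{Step 1: Moving the zeros.} Around the points $p\in\Sigma$ choose disjoint coordinate neighborhoods $\{|z|<3,\ z_3\ge0\}$ in $\overline U$, with $z(p)=0$. Let $O_p$ be the part where $|z|<1$. We first find $w\in C^\infty(\overline U;\R^3)$, tangent to $\partial U$, whose zeros all lie in $\bigcup_pO_p$.

The boundary components with Euler characteristic zero are tori, and on them we take a tangent field without zeros. On $S_i$ we take a tangent field with finitely many zeros, and push it forward by a diffeomorphism which moves these into $O_{p_i}$. This defines $w$ on $\partial U$.

If $\Sigma=\emptyset$, the map $e=w/|w|:\partial U\to\mathbb S^2$ is homotopic to $-e$ through $e\cos\phi+\nu\sin\phi$, $0\le\phi\le\pi$. Hence $\deg e=-\deg e=0$, and Hopf's theorem extends $w$ to $\overline U$ without zeros. If $\Sigma\ne\emptyset$, extend $w$ so that $w\cdot\nabla t=t$ near $\partial U$. Its zeros in $U$ then form a compact set. By Sard's theorem they become finite in number after a small perturbation with compact support in $U$. A compactly supported diffeomorphism of $U$ moves them into $O_{p_1}$.

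\textbf{Step 2: Radial extension.} Choose a smooth $\kappa:[0,3)\to[1,3)$ with $\kappa=1$ on $[0,1]$ and $\kappa(\rho)=\rho$ for $\rho\ge2$. In each chart, replace the component vector $w(z)$ by $w(\kappa(|z|)z/|z|)$. The new field is smooth and nowhere zero on $N$, and it is tangent to $\partial N$. Near $z=0$ its components are homogeneous of degree zero. Its normalization $W'$ therefore belongs to $\cA$.

If $\theta(x)$ is small, then $r\simeq r(x)$ on the segment from $x$ to the nearest boundary point. At that point $W'\cdot\nabla t=0$, so $|W'\cdot\nabla t|\le C\theta$ at $x$. We may thus let $W$ be the normalization of $W'-\zeta(\theta)(W'\cdot\nabla t)\nabla t$, where the cutoff $0\le\zeta\le1$ equals $1$ near $0$ and has sufficiently small support.
\end{proof}

Put $T=\nabla t\times W\in\cA$. This field is tangent to $\partial N$. It has unit length where $\theta$ is small, so in particular $|T|^2\in1+\theta\cA$.

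\begin{lemma}\label{lem:Taylor}
For every $m\ge1$ there is $\psi\in t(1+\theta\cA)$ such that $P=\curl(\psi W)$ satisfies
\[
P\in T+\theta\cA,\qquad |P|^2\in1+\theta^m\cA.
\]
\end{lemma}

\begin{proof}
For $b\in\cA$ and $j\ge0$ we have
\begin{equation}\label{eq:Monomial}
\curl(t\theta^jbW)-(j+1)\theta^jbT=t^{j+1}\curl(r^{-j}bW)\in\theta^{j+1}\cA .
\end{equation}
So $\psi=t$ works for $m=1$. Suppose that $\psi$ works for $m$, and write $|P|^2=1+\theta^mb$. Replace $\psi$ by $\psi-t\theta^mb/(2m+2)$. By \eqref{eq:Monomial}, modulo $\theta^{m+1}\cA$ this changes $P$ by $-\frac12\theta^mbT$, and hence $|P|^2$ by $-\theta^mb$. The new function works for $m+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Short}]
\textbf{Step 1: Damping.} Take $\psi$ and $P$ from Lemma \ref{lem:Taylor}. For $0<\eta<1$ set
\[
a=\frac{\eta}{(\eta^m+\theta^m)^{1/m}},\qquad y=\frac{\theta^m}{\eta^m+\theta^m},\qquad B_0=a\psi W.
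\]
Then
\begin{equation}\label{eq:Damping}
0<a\le1,\qquad a\theta\le\eta,\qquad \theta\nabla a=-ay\nabla\theta,\qquad (1-y)\theta^m=\eta^my .
\end{equation}
Since $\theta^{-1}\psi\nabla\theta=(\psi/t)(\nabla t-\theta\nabla r)\in\nabla t+\theta\cA$, we can write $\theta^{-1}\psi\nabla\theta\times W=P-\theta G$, where $G\in\cA$ does not depend on $\eta$. Therefore
\begin{equation}\label{eq:X0}
X_0=aP+\psi\nabla a\times W=a(1-y)P+ay\theta G .
\end{equation}
In particular $X_0\in\cA$ and $X_0=T$ on $\partial N$, which gives \ref{it:tangent}. By \eqref{eq:Damping}, with $C$ independent of $\eta$,
\begin{gather*}
|X_0|\le(1-y)(1+C\theta^m)+C\eta y\le1-y+2C\eta y,\\
|X_0\cdot W|=|a\psi\,W\cdot\curl W|\le Ca\theta\le C\eta .
\end{gather*}
Fix $\eta$ so small that $|X_0|\le1-y/2$ and $|X_0\cdot W|\le1/40$. The function $\Gamma=1-|X_0|^2$ then satisfies $1\ge\Gamma\ge y/2\ge c\,\theta^m$ for some $c>0$. As $a-1$ and $y$ lie in $\theta^m\cA$, formula \eqref{eq:X0} gives $X_0\in P+\theta^m\cA$. Hence $\Gamma\in\theta^m\cA$.

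\textbf{Step 2: Shift.} Define
\[
\gamma=1-\frac{X_0\cdot W}5-\frac\Gamma{100},\qquad \Delta=\gamma\Gamma,\qquad Z=\frac W{10\gamma}.
\]
We have $\gamma\in\cA$ and $\gamma\ge9/10$. This gives \ref{it:defect}, $Z\in\cA$ and $|Z|\le1/7$. Finally, $\Delta Z=\Gamma W/10$, so
\[
|X_0+\Delta Z|^2=1-\Gamma+\frac{\Gamma^2}{100}+\frac{\Gamma\,X_0\cdot W}5=1-\Delta .
\]
Since $0\le\Gamma\le1$, the middle expression is at least $\frac1{100}-\frac1{200}$. This proves \ref{it:shift}.
\end{proof}

\section{Local Perturbations}\label{sec:Stage}

The next proposition describes one stage of the iteration. Three scales occur in it. The data vary on the scale $\ell$, they are smoothed and localized on the scale $s=\tau\ell$, and the added waves have wavelength comparable to $\tau s=\tau^2\ell$.

\begin{proposition}[Stage]\label{prop:Stage}
Given an integer $M\ge1$ and $A\ge1$, there are $\tau_*,C>0$, depending only on $M$ and $A$, with the following property. Let $(\ell,\tau)$ be admissible with $\tau\le\tau_*$. Let $V\in C^\infty(U;\R^3)$ and $f\in C^\infty(U)$ satisfy, pointwise in $U$,
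\begin{equation}\label{eq:StageHyp}
|V|\ge A^{-1},\qquad A^{-1}\tau^{2M}\le f\le A\tau^{2M},\qquad |D^jV|+|D^jf|\le A\ell^{-j}\quad(0\le j\le3M).
\end{equation}
Then there is $B\in C^\infty(U;\R^3)$ such that, pointwise in $U$,
\begin{gather}
\label{eq:StageError}
\bigl||V+\curl B|^2-|V|^2-f\bigr|\le C\tau^{3M},\\
\label{eq:StageSize}
|D^jB|\le C\tau^M(\tau^2\ell)^{1-j}\qquad(0\le j\le3M+1).
\end{gather}
\end{proposition}

In this section constants depend only on $M$, $A$ and the number of derivatives taken. For a positive function $\omega$ we write
\[
u=\cO(\omega)\qquad\text{if}\qquad |D^ju|\le C_j\,\omega\,s^{-j}\quad\text{for all }j\ge0.
\]
Thus $\cO(\omega)\cO(\omega')=\cO(\omega\omega')$ and $D\cO(\omega)=\cO(\omega/s)$. If $u=\cO(\omega)$ and $u\ge\omega/C$, then $u^\lambda=\cO(\omega^\lambda)$ for each fixed $\lambda\in\R$. We extend the dot and cross products complex-bilinearly. For $\xi\in\R^3$ put
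\[
\curl_\xi b=\ii\xi\times b+\curl b,\qquad\text{so that}\qquad \curl(e^{\ii\xi\cdot x}b)=e^{\ii\xi\cdot x}\curl_\xi b .
\]
We begin with the linearized equation for a single wave.

\begin{lemma}\label{lem:Linear}
Let $V=\cO(1)$ be a real vector field, and let $\xi\in\R^3$ satisfy
\begin{equation}\label{eq:Transversal}
|\xi|\simeq|\xi\times V|\simeq(\tau s)^{-1}
\end{equation}
on an open subset of $U$. On this set there is a linear differential operator $L_\xi$ such that $g=\cO(\omega)$ implies
\[
L_\xi g=\cO(\tau s\omega),\qquad \curl_\xi L_\xi g=\cO(\omega),\qquad V\cdot\curl_\xi L_\xi g=g+\cO(\tau^{2M}\omega).
\]
\end{lemma}

\begin{proof}
The field $H=-\ii\,(V\times\xi)/|V\times\xi|^2$ is $\cO(\tau s)$, and $V\cdot(\ii\xi\times H)=1$. Hence
\[
V\cdot\curl_\xi(gH)=g-Kg,\qquad Kg:=-V\cdot\curl(gH).
\]
If $g=\cO(\omega)$, then $Kg=\cO(\tau\omega)$. Set $L_\xi g=(g+Kg+\dots+K^{2M-1}g)H$. The first two bounds follow, and the third holds because $V\cdot\curl_\xi L_\xi g=g-K^{2M}g$.
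\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Stage}]
We use the covering of Lemma \ref{lem:Cover}. Every sum over the balls has boundedly many nonzero terms near each point, so it can be estimated term by term.

\textbf{Step 1: Smoothing.} Let $V_\alpha$ and $f_\alpha$ be the Taylor polynomials of $V$ and $f$ of degree $3M-1$ at $x_\alpha$. By \eqref{eq:StageHyp}, on $U_\alpha$ we have
\[
|V_\alpha-V|+|f_\alpha-f|\le C\tau^{3M},\qquad |V_\alpha|\le C,\qquad |f_\alpha|\le C\tau^{2M}.
\]
All norms on the polynomials of degree less than $3M$ are equivalent. After rescaling to the unit ball, this gives $V_\alpha=\cO(1)$ and $f_\alpha=\cO(\tau^{2M})$ on $U_\alpha$.

As in Whitney's extension theorem, we glue these polynomials to $\sum\chi_\alpha^2V_\alpha$ and $\sum\chi_\alpha^2f_\alpha$. These sums differ from $V$ and $f$ by at most $C\tau^{3M}$. For any $B$ satisfying \eqref{eq:StageSize}, using them in place of $V$ and $f$ changes the left side of \eqref{eq:StageError} by at most $C\tau^{3M}$. We make this replacement and keep the names $V$, $f$. If $\tau_*$ is small, we now have
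\begin{equation}\label{eq:Smoothed}
V=\cO(1),\qquad f=\cO(\tau^{2M}),\qquad |V|\ge\frac1{2A},\qquad f\ge\frac{\tau^{2M}}{2A}.
\end{equation}
Moreover $|V-V(x_\alpha)|\le C\tau$ on $U_\alpha$, because this was true before the replacement.

\textbf{Step 2: Wave vectors.} Choose $\xi_\alpha\in\R^3$ with
\[
\xi_\alpha\perp V(x_\alpha),\qquad |\xi_\alpha|=\frac{4^{c(\alpha)}}{\tau(x_\alpha)s(x_\alpha)} .
\]
For small $\tau_*$ we get $|\xi_\alpha\times V|\ge\frac34|\xi_\alpha||V|$ on $U_\alpha$. Thus $\xi_\alpha$ and $2\xi_\alpha$ satisfy \eqref{eq:Transversal} there. Suppose that $\alpha\ne\beta$ and that $U_\alpha$ meets $U_\beta$, say with $c(\beta)<c(\alpha)$. Then $|\xi_\beta|\le\frac12|\xi_\alpha|$, and so
\[
|(\xi_\alpha\pm\xi_\beta)\times V|\ge\tfrac14|\xi_\alpha||V|\quad\text{on }U_\alpha\cap U_\beta.
\]
Hence $\xi_\alpha\pm\xi_\beta$ satisfy \eqref{eq:Transversal} on $U_\alpha\cap U_\beta$ whenever $\alpha\ne\beta$.

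\textbf{Step 3: Leading waves.} For a real function $u$ on $U$ define
\[
b^0_\alpha(u)=\frac{-\ii\chi_\alpha u}{|\xi_\alpha\times V|}\,V,\qquad
b_\alpha(u)=b_\alpha^0(u)-L_{\xi_\alpha}\bigl(V\cdot\curl b_\alpha^0(u)\bigr),\qquad
a_\alpha(u)=\curl_{\xi_\alpha}b_\alpha(u).
\]
These fields are linear in $u$ and supported in $\supp\chi_\alpha$. We have $\ii\xi_\alpha\times b_\alpha^0(u)=\chi_\alpha un_\alpha$, where $n_\alpha=\xi_\alpha\times V/|\xi_\alpha\times V|$ is a unit vector orthogonal to $V$. If $u=\cO(\omega)$, then $b_\alpha^0(u)=\cO(\tau s\omega)$ and $\curl b_\alpha^0(u)=\cO(\tau\omega)$. Lemma \ref{lem:Linear} therefore gives
\begin{equation}\label{eq:Waves}
b_\alpha(u)=\cO(\tau s\omega),\qquad a_\alpha(u)=\chi_\alpha un_\alpha+\cO(\tau\omega),\qquad V\cdot a_\alpha(u)=\cO(\tau^{2M}\omega).
\end{equation}
Since $\sum\chi_\alpha^2=1$, the symmetric bilinear expression
\[
R(u,v)=\re\sum_\alpha a_\alpha(u)\cdot\overline{a_\alpha(v)}-uv
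\]
is $\cO(\tau\omega\omega')$ whenever $u=\cO(\omega)$ and $v=\cO(\omega')$.

\textbf{Step 4: Amplitude.} We choose $u$ so that $\sum|a_\alpha(u)|^2=u^2+R(u,u)$ is close to $f$. Put
\[
u_0=\sqrt f,\qquad e_n=f-u_n^2-R(u_n,u_n),\qquad v_n=\frac{e_n}{2u_0},\qquad u_{n+1}=u_n+v_n .
\]
By \eqref{eq:Smoothed}, $u_0^{\pm1}=\cO(\tau^{\pm M})$. We claim that for $0\le n\le M$
\[
u_n-u_0=\cO(\tau^{M+1}),\qquad e_n=\cO(\tau^{2M+n+1}).
\]
For $n=0$ this holds because $e_0=-R(u_0,u_0)$. If it holds for $n$, then $v_n=\cO(\tau^{M+n+1})$, and
\[
e_{n+1}=-\bigl(2(u_n-u_0)+v_n\bigr)v_n-R(2u_n+v_n,v_n)=\cO(\tau^{2M+n+2}).
\]
This proves the claim. From now on $u=u_M=\cO(\tau^M)$, $a_\alpha=a_\alpha(u)$ and $b_\alpha=b_\alpha(u)$. Set
\[
B'=\sqrt2\,\re\sum_\alpha e^{\ii\xi_\alpha\cdot x}b_\alpha,\qquad Y'=\curl B'=\sqrt2\,\re\sum_\alpha e^{\ii\xi_\alpha\cdot x}a_\alpha .
\]
By \eqref{eq:Waves} and the claim,
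\begin{equation}\label{eq:First}
|Y'|\le C\tau^M,\qquad |V\cdot Y'|+\Bigl|\sum_\alpha|a_\alpha|^2-f\Bigr|\le C\tau^{3M}.
\end{equation}

\textbf{Step 5: Quadratic terms.} Expanding the square, we find
\[
|Y'|^2-\sum_\alpha|a_\alpha|^2=\re\sum_{\alpha,\beta}a_\alpha\cdot a_\beta\,e^{\ii(\xi_\alpha+\xi_\beta)\cdot x}+\re\sum_{\alpha\ne\beta}a_\alpha\cdot\overline{a_\beta}\,e^{\ii(\xi_\alpha-\xi_\beta)\cdot x}.
\]
Each summand has the form $ge^{\ii\xi\cdot x}$, where $g=\cO(\tau^{2M})$ has compact support in $U_\alpha\cap U_\beta$. By Step 2, $\xi$ satisfies \eqref{eq:Transversal} on this set. Summing over the same terms, define
\[
B''=-\frac12\re\sum e^{\ii\xi\cdot x}L_\xi g,\qquad Y''=\curl B''.
\]
Lemma \ref{lem:Linear} yields
\begin{equation}\label{eq:Second}
|Y''|\le C\tau^{2M},\qquad \Bigl|2V\cdot Y''+|Y'|^2-\sum_\alpha|a_\alpha|^2\Bigr|\le C\tau^{4M}.
\end{equation}

\textbf{Step 6: Conclusion.} Let $B=B'+B''$. Then
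\[
|V+\curl B|^2-|V|^2-f=2V\cdot Y'+\bigl(2V\cdot Y''+|Y'|^2-f\bigr)+(2Y'+Y'')\cdot Y''.
\]
By \eqref{eq:First} and \eqref{eq:Second}, each of the three terms is bounded by $C\tau^{3M}$. This is \eqref{eq:StageError}. Every summand of $B$ is the real part of some $e^{\ii\xi\cdot x}b$ with $|\xi|\le C(\tau s)^{-1}$ and $b=\cO(\tau^M\tau s)$. Since $\tau s=\tau^2\ell$, the product rule gives \eqref{eq:StageSize}.
\end{proof}

\section{Nash Iteration}\label{sec:Iteration}

Repeating the stage removes the whole length defect, which is not assumed to be small.

\begin{proposition}\label{prop:Iteration}
Let $X_0,Z\in C^\infty(U;\R^3)$, and let $\Delta\in C^\infty(U)$ be positive. Suppose that for some constants $c_0,C_j>0$
\begin{gather}
\label{eq:ItHyp1}
|X_0+\Delta Z|^2=1-\Delta\ge c_0,\qquad |Z|\le1/7,\\
\label{eq:ItHyp2}
|D^jX_0|+|D^jZ|+|D^j\log\Delta|\le C_jd^{-j}\qquad(j\ge1).
\end{gather}
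Then for every $k\ge1$ there are $B_*\in C^{k+1}(U;\R^3)$ and $C>0$ such that
\[
|X_0+\curl B_*|=1,\qquad |D^jB_*|\le C\Delta^{3/8}d^{1-j}\quad(0\le j\le k+1).
\]
\end{proposition}

\begin{proof}
Let $M=8k$. We use a constant $0<\eps<c_0/4$, which will be subject to finitely many smallness conditions depending only on $M$ and $c_0$.

\textbf{Step 1: Parameters.} We prescribe the defects in advance. Define functions on $U$ by
\[
\Delta_0=\Delta,\qquad q_n=\frac{\Delta_n}{\Delta_n+\eps},\qquad \Delta_{n+1}=\sqrt{q_n}\,\Delta_n,\qquad \delta_n=\eps q_n .
\]
The defect thus falls by an amount comparable to $\eps$ while it is large, and superexponentially once it is small. Precisely, $h_n:=\Delta_n-\Delta_{n+1}$ equals $\delta_n/(1+\sqrt{q_n})$, and $q_{n+1}\ge q_n^{3/2}$ because $\Delta_{n+1}\le\Delta_n$. Hence
\begin{equation}\label{eq:Parameters}
\tfrac12\delta_n\le h_n\le\delta_n\le\min\{\eps,\Delta_n\},\qquad \delta_n^{3/2}\le\eps^{1/2}\delta_{n+1}.
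\end{equation}
The scales are
\[
\tau_n=\delta_n^{1/(2M)},\qquad \ell_0=c_1d,\qquad \ell_{n+1}=\tau_n^2\ell_n,
\]
with a constant $0<c_1\le1$. Note that $\tau_n\le\eps^{1/(2M)}$ for all $n$.

\textbf{Step 2: Induction.} We construct smooth fields $X_{n+1}=X_n+\curl B_{n+1}$ such that, with
\[
V_n=X_n+\Delta_nZ,\qquad E_n=|V_n|^2-1+\Delta_n,
\]
the following bounds hold in $U$:
\begin{gather}
\label{eq:IndError}
|E_n|\le\delta_n/10,\\
\label{eq:IndDer}
|\nabla\ell_n|\le1,\qquad |D^jX_n|+|D^jZ|+|D^j\log\Delta_n|\le\ell_n^{-j}\quad(1\le j\le3M).
\end{gather}
For $n=0$ we have $E_0=0$, and \eqref{eq:IndDer} follows from \eqref{eq:ItHyp2} if $c_1$ is small. Assume the bounds for some $n$. In the rest of this step, constants depend only on $M$ and $c_0$, and not on $n$ or $\eps$.

We have $\log q_n=F(\log\Delta_n-\log\eps)$, where $F(u)=-\log(1+e^{-u})$. Here $0<F'<1$, and all higher derivatives of $F$ are bounded. So $\ell_n|\nabla\log\tau_n|\le1$, and $(\ell_n,\tau_n)$ is admissible for small $\eps$. As $\Delta_{n+1}\le1$, the chain rule also gives
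\begin{equation}\label{eq:NextDefect}
|D^j\log\Delta_{n+1}|+|D^j\Delta_{n+1}|\le C\ell_n^{-j}\qquad(1\le j\le3M).
\end{equation}
We apply Proposition \ref{prop:Stage}, with the pair $(\ell_n,\tau_n)$, to
\[
V=X_n+\Delta_{n+1}Z=V_n-h_nZ,\qquad f=1-\Delta_{n+1}-|V|^2 .
\]
To check its hypotheses, note that \eqref{eq:Parameters} and \eqref{eq:IndError} imply $|V_n|\le1$ and $|E_n|\le h_n/5$. Therefore
\[
|f-h_n|=\bigl|-E_n+2h_nV_n\cdot Z-h_n^2|Z|^2\bigr|\le\Bigl(\frac15+\frac27+\frac1{49}\Bigr)h_n\le\frac35h_n .
\]
It follows that $\delta_n/5\le f\le2\delta_n$, where $\delta_n=\tau_n^{2M}$. In turn, $1\ge|V|^2\ge c_0-2\eps\ge c_0/2$. Together with \eqref{eq:IndDer} and \eqref{eq:NextDefect}, this gives \eqref{eq:StageHyp} with $A=A(M,c_0)$. For small $\eps$ we have $\tau_n\le\tau_*$, and we obtain a smooth potential $B_{n+1}$ with
\begin{equation}\label{eq:Increment}
|D^jB_{n+1}|\le C\delta_n^{1/2}\ell_{n+1}^{1-j}\qquad(0\le j\le3M+1).
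\end{equation}
Since $V_{n+1}=V+\curl B_{n+1}$, the estimates \eqref{eq:StageError} and \eqref{eq:Parameters} give
\[
|E_{n+1}|\le C\delta_n^{3/2}\le C\eps^{1/2}\delta_{n+1}.
\]
Next, $|\nabla\ell_{n+1}|\le3\tau_n^2$ by admissibility. For $1\le j\le3M$ we have $\ell_n^{-j}\le\tau_n^2\ell_{n+1}^{-j}$ and $\delta_n^{1/2}\le\tau_n^2$. So \eqref{eq:IndDer}--\eqref{eq:Increment} yield
\[
|D^jX_{n+1}|+|D^jZ|+|D^j\log\Delta_{n+1}|\le C\tau_n^2\,\ell_{n+1}^{-j}.
\]
For small $\eps$ these estimates prove \eqref{eq:IndError} and \eqref{eq:IndDer} for $n+1$. We now fix $\eps$.

\textbf{Step 3: Convergence.} By the definitions in Step 1,
\[
(\ell_{n+1}/\ell_0)^k=(\delta_0\cdots\delta_n)^{1/8},\qquad \delta_0\cdots\delta_{n-1}=\eps^n(\Delta_n/\Delta)^2 .
\]
For $0\le j\le k+1$, we deduce from \eqref{eq:Increment} and $\delta_n\le\Delta_n$ that
\begin{equation}\label{eq:Summable}
|D^jB_{n+1}|\le C\ell_0^{1-j}\,\delta_n^{3/8}(\delta_0\cdots\delta_{n-1})^{-1/8}\le C\ell_0^{1-j}\Delta^{3/8}\Bigl(\frac{\Delta_n}{\eps^n\Delta}\Bigr)^{1/8}.
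\end{equation}
Since $h_n\ge\delta_n/2\ge\eps\Delta_n/4$, the functions $\Delta_n$ tend to zero uniformly. So there is $n_0$ such that $\Delta_{n+1}/\Delta_n=\sqrt{q_n}\le\eps/2$ in $U$ for all $n\ge n_0$. Consequently
\[
\frac{\Delta_n}{\eps^n\Delta}\le(2/\eps)^{n_0}\,2^{-n}\qquad\text{for all }n\ge0 .
\]
By \eqref{eq:Summable}, the series $B_*=\sum_{n\ge1}B_n$ converges in $C^{k+1}_{\mathrm{loc}}(U)$ and satisfies the stated bounds. Finally $\Delta_n\to0$ and $E_n\to0$, so $|X_0+\curl B_*|=\lim|V_n|=1$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $B_0$, $X_0$, $Z$ and $\Delta$ from Proposition \ref{prop:Short} with $m=3k$. They satisfy \eqref{eq:ItHyp1} with $c_0=1/200$. They also satisfy \eqref{eq:ItHyp2}, because $X_0,Z\in\cA$, $t\simeq d\le Cr$ and
\[
\log\Delta=m\log t-m\log r+\log h .
\]
Let $B_*$ be given by Proposition \ref{prop:Iteration}. As $\Delta\le C(d/r)^{3k}$ and $d/r$ is bounded,
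\begin{equation}\label{eq:Final}
|D^jB_*|\le C(d/r)^{9k/8+1-j}\,r^{1-j}\le C(d/r)^{1/8}\,r^{1-j}\qquad(0\le j\le k+1).
\end{equation}
Hence $B_*$ and its derivatives up to order $k+1$ extend continuously by zero to $\partial N$.

Put $B=B_0+B_*\in C^{k+1}(N;\R^3)$ and $X=\curl B$. This field is divergence-free. It has unit length in $U$, and so on $N$ by continuity. On $\partial N$ it agrees with $X_0$, so it is tangent to the boundary. From \eqref{eq:Final} and $X_0\in\cA$ we get $|D^jX|\le Cr^{-j}$ for $j\le k$, which proves \eqref{eq:Rate}. Since $r^{-1}\in L^2(U)$, it also shows that $X\in H^1(U;\R^3)$.

It remains to compute the indices. By the Poincar\'e--Hopf theorem \cite[Chapter 3]{GP}, the indices of a smooth tangent field with finitely many zeros on a closed oriented surface add up to the Euler characteristic. On $S_i$, the field $e^{-1/r}X=e^{-1/r}X_0$ extends to a smooth tangent field whose only zero is $p_i$. Therefore $\ind_{p_i}(X|_{S_i})=\chi(S_i)$.
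\end{proof}

\end{document}
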